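\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[The Smith group of the hypercube by minors]{The Smith group of the hypercube graph by comparison of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Smith group of the $n$-cube graph, for even $n$, was determined by
Chandler, Sin and Xiang. We give a short, self-contained proof of their
theorem. The adjacency matrix is equivalent to a member of a
one-parameter family of matrices whose minors are monomials in the
parameter. Its determinantal divisors therefore lie between those of
two other members, and these two have the same Smith normal form.
\end{abstract}
\maketitle

\section{Introduction}
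Let $Q_n$ be the graph whose vertices are the subsets of
$\{1,\ldots,n\}$, two subsets being adjacent when their symmetric
difference has one element. This is the $n$-cube. Its \emph{Smith group}
is the cokernel over $\Z$ of its adjacency matrix $A$.

For integral matrices $M$ and $N$ we write $M\sim N$, and speak of
\emph{integral equivalence}, when $N=UMV$ with $U$ and $V$ invertible
over $\Z$. If $N$ is also diagonal (not necessarily square), it is a
\emph{diagonal form} of $M$, and it exhibits the cokernel as a sum of
cyclic groups. The \emph{determinantal divisor} $d_s(M)$ is the greatest
common divisor of the $s\times s$ minors of $M$, taken to be $0$ if they
all vanish. By the theory of the Smith normal form
\cite[Chapter~II]{Newman}, two integral matrices of the same size are
integrally equivalent if and only if they have the same $d_s$ for every
$s$. This is the only result that our proof quotes.

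Ducey and Jalil \cite{DJ} found the elementary divisors of $A$ at all
odd primes, which settles the case of odd $n$. For even $n$ they made a
conjecture about the prime $2$ (see Corollary~\ref{conjDJ}). Chandler,
Sin and Xiang proved the conjecture and deduced the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CSX}}]\label{main}
Let $n=2m$. Let $D$ be a square diagonal matrix on whose diagonal $0$
occurs $\binom{n}{m}$ times and $r$ occurs $2\binom{n}{m-r}$ times, for
$1\leq r\leq m$. Then $A\sim D$.
\end{theorem}

The proof in \cite{CSX}, the only one known to us, brings $A$ to a
triangular form with inclusion matrices above the diagonal. It
diagonalizes these blocks simultaneously by a theorem of Bier
\cite{Bier}, and then removes the main diagonal by a recursive
elimination over the $2$-local integers. The odd primes are handled by
the character computation of \cite{DJ}.

The aim of this note is to give a proof that needs no elimination and
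treats all primes together. We use an inclusion matrix $W$ and a
diagonal matrix $H$ for which
\[
W+H\sim D,\qquad W+2H\sim A,\qquad W\sim D.
\]
The first two equivalences are changes of variables (\S\ref{cube}). The
third comes from a case of a theorem of Wilson \cite{Wilson}, which we
prove in \S\ref{bases}. Each minor of $W+tH$ is a monomial in $t$
(\S\ref{minors}), so its value at $t=1$ divides its value at $t=2$,
which divides its value at $t=0$. This forces $A\sim D$.

The triangular form $W+2H$ (up to signs) and the idea of comparing it
with $W$ are taken from \cite{CSX}. What we add is the use of $W+H$ and
the comparison of minors.

\section{Subsets and squarefree monomials}\label{subsets}
Let $n\geq 0$. The letters $S$ and $T$ will denote subsets of
$\{1,\ldots,n\}$, and we put $X_S=\prod_{i\in S}X_i$. These monomials
form a $\Z$-basis of the graded ring
\[
R=\Z[X_1,\ldots,X_n]/(X_1^2,\ldots,X_n^2).
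\]
Write $M_k$ for the part of $R$ of degree $k$, and set
$e_k=\sum_{\abs{S}=k}X_S$, so that $e_0=1$. Counting the ways to split a
set of size $a+b$ into parts of sizes $a$ and $b$ gives
\begin{equation}\label{product}
e_ae_b=\binom{a+b}{a}e_{a+b}.
\end{equation}

Matrices will act on row vectors. Let $W$ be the $2^n\times 2^n$ matrix
of multiplication by $e_1$ in the monomial basis. Its $(S,T)$ entry is
$1$ if $T$ is obtained by adding one element to $S$, and is $0$
otherwise. The block of $W$ representing $M_{k-1}\to M_k$ is the
inclusion matrix $W_{k-1,k}$.

\section{Bases adapted to inclusion}\label{bases}
The results of this section are known. Lemma~\ref{wilson} is a case of
Wilson's diagonal form \cite{Wilson}, whose proof also goes by induction
on $n$. Bases of the shape (\ref{basis}) were constructed by Bier
\cite{Bier}, following Frankl \cite{Frankl}. For even $n$, the ring $C$
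below and relations of the kind (\ref{complement}) occur in Khovanov's
work on Springer varieties \cite{Khovanov}.

Let $C=R/(e_1,\ldots,e_n)$, and let $C_k$ be its part of degree $k$. Put
$\mu(n,k)=\binom{n}{k}-\binom{n}{k-1}$, where $\binom{n}{-1}=0$.

\begin{lemma}\label{generators}
If $k\geq 0$ and $n\geq 2k-1$, then the abelian group $C_k$ can be
generated by $\mu(n,k)$ elements.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $k=0$, which is the only case when
$n=0$, holds because $C_0=\Z$. So let $k\geq 1$.

Suppose that $n=2k-1$. In $C$ we have $\prod_{i=1}^n(1+X_i)=1$ and
$(1+X_i)(1-X_i)=1$, so
\begin{equation}\label{complement}
\prod_{i\in S}(1+X_i)=\prod_{i\notin S}(1-X_i).
\end{equation}
If $\abs{S}=k$, the right side has only $k-1$ factors, and comparing the
parts of degree $k$ gives $X_S=0$. Thus $C_k=0$, as required.

Suppose that $n\geq 2k$. Setting $X_n=0$ identifies $C/X_nC$ with the
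corresponding ring $C'$ in $n-1$ variables. Since $X_n^2=0$,
multiplication by $X_n$ induces a surjection $C/X_nC\to X_nC$. Hence
there is an exact sequence
\[
C'_{k-1}\xrightarrow{\;X_n\;}C_k\longrightarrow C'_k\longrightarrow 0.
\]
As $n-1\geq 2k-1$, the induction hypothesis applies to $C'_{k-1}$ and
$C'_k$. So $C_k$ can be generated by
$\mu(n-1,k-1)+\mu(n-1,k)=\mu(n,k)$ elements.
\end{proof}

\begin{lemma}\label{wilson}
For $1\leq k\leq n/2$, the matrix $W_{k-1,k}$ has a diagonal form whose
diagonal entries are the integers $k-j$, with multiplicity $\mu(n,j)$,
for $0\leq j<k$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n/2$, use Lemma~\ref{generators} to choose a list $G_j$
of $\mu(n,j)$ elements of $M_j$ whose images generate $C_j$. For
$0\leq k\leq n/2$, form the list
\begin{equation}\label{basis}
B_k=(\,e_{k-j}\,g \;:\; 0\leq j\leq k,\ g\in G_j\,).
\end{equation}
By the choice of $G_k$, the group $M_k$ is spanned by $G_k$ and the
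subgroups $e_iM_{k-i}$ with $1\leq i\leq k$. By (\ref{product}), the
product of $e_i$ with a member of $B_{k-i}$ is an integer multiple of a
member of $B_k$. Induction on $k$ now shows that $B_k$ spans $M_k$. Its
length is $\sum_{j=0}^k\mu(n,j)=\binom{n}{k}$, the rank of $M_k$, so it
is a basis. Finally, (\ref{product}) gives
\[
e_1\cdot e_{k-1-j}\,g=(k-j)\,e_{k-j}\,g\qquad(0\leq j<k,\ g\in G_j),
\]
so the bases $B_{k-1}$ and $B_k$ yield the stated diagonal form.
\end{proof}

\begin{corollary}\label{WD}
If $n=2m$, then $W\sim D$.
\end{corollary}

\begin{proof}
The nonzero entries of $W$ lie in the blocks $W_{k-1,k}$,
$1\leq k\leq n$. No two blocks share a row or a column, so they may be
diagonalized separately. Taking complements of subsets identifies
$W_{n-k,n-k+1}$ with the transpose of $W_{k-1,k}$, so the blocks with
$k>m$ contribute the same diagonal entries as those with $k\leq m$. By
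Lemma~\ref{wilson}, the nonzero entries obtained are the integers $r$
with $1\leq r\leq m$, and $r$ occurs
\[
2\sum_{j=0}^{m-r}\mu(n,j)=2\binom{n}{m-r}
\]
times. Since $W$ and $D$ both have order $2^n$, permuting rows and
columns now gives $D$.
\end{proof}

\section{The $n$-cube in a family of matrices}\label{cube}
Now let $n=2m$. Let $H$ be the diagonal matrix, indexed like $W$, whose
$(S,S)$ entry is $\abs{S}-m$. Up to signs and order, its diagonal
entries are those of $D$, so $H\sim D$.

\begin{lemma}\label{similar}
Over $\Z$, the matrix $W+2H$ is similar to $A$, and $W+H$ is similar to
$H$.
\end{lemma}

\begin{proof}
For an integer $t$, the monomials $X_S$ form a $\Z$-basis of
\[
\Z[X_1,\ldots,X_n]/(X_1^2-tX_1,\ldots,X_n^2-tX_n).
\]
In this ring the element $\lambda=X_1+\cdots+X_n-mt$ satisfies
\[
\lambda X_S=\sum_{i\notin S}X_{S\cup\{i\}}+t(\abs{S}-m)X_S,
\]
so multiplication by $\lambda$ has matrix $W+tH$. The two families
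\[
Y_S=\prod_{i\in S}(X_i-1)\qquad\text{and}\qquad
Z_S=X_S\prod_{i\notin S}(1-X_i)
\]
are also $\Z$-bases, as each is related to the monomials by a
unitriangular matrix.

If $t=2$, then $(X_i-1)^2=1$ and $\lambda=\sum_i(X_i-1)$. Hence
$\lambda Y_S=\sum_iY_{S\bigtriangleup\{i\}}$, and the matrix of
$\lambda$ in the basis $(Y_S)$ is $A$.

If $t=1$, then $X_iZ_S$ equals $Z_S$ for $i\in S$ and $0$ for
$i\notin S$. Hence $\lambda Z_S=(\abs{S}-m)Z_S$, and the matrix of
$\lambda$ in the basis $(Z_S)$ is $H$.
\end{proof}

\section{Comparison of minors}\label{minors}

\begin{lemma}\label{divides}
For $1\leq s\leq 2^n$ we have
\[
d_s(W+H)\ \big|\ d_s(W+2H)\ \big|\ d_s(W).
\]
\end{lemma}

\begin{proof}
Let $t$ be an indeterminate, and consider the minor of $W+tH$ with rows
$S_1,\ldots,S_s$ and columns $T_1,\ldots,T_s$. In a nonzero term of its
expansion, each row $S$ is matched with a column $T$ in one of two ways.
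Either $T=S$, and the entry is an integer multiple of $t$, or
$\abs{T}=\abs{S}+1$, and the entry is $1$. The second alternative must
occur exactly
\[
\delta=\sum_{i=1}^s\abs{T_i}-\sum_{i=1}^s\abs{S_i}
\]
times. So all nonzero terms have the same degree $s-\delta$ in $t$, and
the minor equals $ct^a$ for some integers $c$ and $a\geq 0$.

Its values at $t=1,2,0$ are $c,c,c$ if $a=0$, and $c,2^ac,0$ if $a>0$.
In both cases each value divides the next. Taking greatest common
divisors over all $s\times s$ minors proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{similar} and Corollary~\ref{WD}, we have
$W+H\sim H\sim D$, $W+2H\sim A$ and $W\sim D$. So Lemma~\ref{divides}
says that
\[
d_s(D)\ \big|\ d_s(A)\ \big|\ d_s(D)
\]
for every $s$. Thus $A$ and $D$ have the same determinantal divisors,
and $A\sim D$. \qed

\medskip
The conjecture of Ducey and Jalil can be read off at once.

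\begin{corollary}[\cite{CSX}]\label{conjDJ}
Let $n$ be even and $i\geq 0$. Then $2^i$ occurs among the
$2$-elementary divisors of $A$ as many times as $A$ has eigenvalues of
$2$-adic valuation $i+1$.
\end{corollary}

\begin{proof}
Since $A$ is similar to the triangular matrix $W+2H$, its eigenvalues
are the diagonal entries of $2H$. By Theorem~\ref{main}, $H$ is a
diagonal form of $A$.
\end{proof}

\subsection{Final remarks}
The proof of Lemma~\ref{divides} works with any integer in place of $2$.
Hence $W+tH\sim D$ for every $t\in\Z$.

That proof also works with any integral diagonal matrix in place of $H$.
By Lemma~\ref{similar}, the Laplacian $nI-A$ is integrally equivalent to
$W+2(H-mI)$, while $W+(H-mI)\sim H-mI$. For even $n$ we therefore obtain
\[
d_s(H-mI)\ \big|\ d_s(nI-A)\ \big|\ d_s(D).
\]
Here the two bounds differ in general, so the argument does not
determine the critical group of $Q_n$, whose odd part was found by Bai
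\cite{Bai}.

\end{document}
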